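\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Even moments of Steinhaus sums as averaged Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of the Heap--Lindqvist asymptotic formula for the $2k$th moment of $\sum_{n\le x}X_n n^{-\sigma}$, where $X_n$ is a Steinhaus random multiplicative function and $0\le\sigma<1/2$. The normalised moment is exactly an average of Riemann sums of one fixed function, and the formula follows by dominated convergence. No Dirichlet series, contour shifting or Tauberian theorem is needed.
\end{abstract}

\maketitle

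\section{Introduction}

Let $X_p$, for $p$ prime, be independent and uniform on the unit circle, and extend $n\mapsto X_n$ completely multiplicatively. Since $\mathbb E X_m\overline{X_n}=\one_{m=n}$,
\begin{equation}\label{M}
M(x):=\mathbb E\Big|\sum_{n\le x}\frac{X_n}{n^\sigma}\Big|^{2k}
=\sum_{\substack{m_1\cdots m_k=n_1\cdots n_k\\ m_i,\,n_j\le x}}(m_1\cdots m_k)^{-2\sigma}.
\end{equation}
Put
\[
a(k)=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{m\ge0}\frac{d_k(p^m)^2}{p^m},
\qquad d_k(p^m)=\binom{m+k-1}{k-1}.
\]
Put $\beta(1)=1$ and, for $k\ge2$,
\begin{equation}\label{beta}
\beta(k)=\frac1{(2\pi\mathrm i)^{2k-1}}\int_{(b_{2k})}\!\cdots\int_{(b_2)}
e^{s_2+\dots+s_{2k}}\prod_{i,j=1}^k\frac1{s_i+s_{k+j}}\;ds_2\cdots ds_{2k},
\end{equation}
where $s_1=0$ and the other variables run over the lines $\Re s_\ell=b_\ell>0$.

\begin{theorem}[Heap and Lindqvist {\cite[Theorem 1]{HL}}]
For fixed $k\in\mathbb N$ and $0\le\sigma<1/2$, as $x\to\infty$,
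\[
M(x)\sim \frac{a(k)\beta(k)}{(1-2\sigma)^{2k-1}}\,\frac{\Gamma(2k-1)}{\Gamma(k)^2}\;x^{k(1-2\sigma)}(\log x)^{(k-1)^2}.
\]
\end{theorem}

\subsection*{Previous proofs}
Heap and Lindqvist write $M(x)$ as a $2k$-fold Perron integral of a multiple Dirichlet series. They factor out $k^2$ zeta functions, and then shift, rescale and truncate the contours. The truncation is delicate, as they explain in \cite[\S2.3]{HL}.

Harper, Nikeghbali and Radziwi\l\l\ \cite{HNR} independently proved the case $\sigma=0$, with the constant expressed by the volume of the Birkhoff polytope. Their deduction is short because the contour analysis is contained in La Bret\`eche's multivariable Tauberian theorem \cite{B}. They report that Granville and Soundararajan also obtained this case, in unpublished work. For $k=2$ and $\sigma=0$, a sharper formula is due to Ayyad, Cochrane and Zheng \cite{ACZ}.

There is also an elementary way to encode the solutions in \eqref{M} by matrices, due to Vaughan and Wooley \cite[\S8]{VW} and to Granville and Soundararajan \cite{GS}; see \cite[\S5.1]{G}. In \cite{GS} it gives upper and lower bounds for the moments. Over $\mathbb F_q[t]$, Hofmann et al.\ \cite{HHMVZ} use it for $k=2$ and for $q\to\infty$, but return to contour integrals for general $k$ and large degree.

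\subsection*{What is new}
We obtain the full theorem from the matrix encoding. The new step is the exact identity \eqref{key}, which writes the normalised moment as an average of Riemann sums. With this identity, the only arithmetic fact needed about the encoding matrices is that they have density $a(k)$, and no rate of convergence is required. The Chinese remainder theorem and dominated convergence then replace all the analysis of the Dirichlet series. To my knowledge, this is the first proof for general $k$ that avoids that analysis. Unlike the method of \cite{B}, the argument as given yields no error term.

Sections 2--4 prove the asymptotic formula with a volume in place of $\beta(k)$. Section 5 checks by Fourier inversion that \eqref{beta} equals this volume.

No result from the references is assumed, but several ideas are borrowed. Lemma~\ref{bij} is the Vaughan--Wooley encoding, in the form of the north-west corner rule for transportation problems. Lemma~\ref{dens} is a standard sieve argument; densities under general pairwise coprimality conditions are computed in \cite{AH,Hu}. The overall plan is in the spirit of Salberger's counting on toric varieties \cite{S} and of Bhargava's averaging over fundamental domains \cite{Bh}.

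\subsection*{Notation}
For $k=1$ the theorem says that $\sum_{n\le x}n^{-2\sigma}\sim x^{1-2\sigma}/(1-2\sigma)$, which follows by comparison with an integral. So let $k\ge2$, and put
\[
\delta=1-2\sigma,\qquad D=(k-1)^2,\qquad J=\frac{\Gamma(2k-1)}{\Gamma(k)^2\,\delta^{2k-1}}.
\]
All matrices are $k\times k$. \emph{All operations and inequalities on matrices are entrywise}, including $Yv$, $A/Y$, $\lceil v\rceil$ and $x^u$. We write $P(v)$ for the product of all entries of $v$, and $\min v$ for the least entry. A \emph{line} is a row or a column. The $D$ entries $v_{ij}$ with $i,j\ge2$ are \emph{inner}, and the other $2k-1$ entries form the \emph{border}.

\section{Solutions as matrices}

A set of cells is a \emph{chain} if it contains no two cells $(i,j)$, $(i',j')$ with $i<i'$ and $j>j'$. An integer matrix is \emph{good at $p$} if the cells whose entries are divisible by $p$ form a chain, possibly empty. Let $S$ be the set of matrices of positive integers that are good at every prime.

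\begin{lemma}\label{bij}
\textup{(a)} If $\alpha,\gamma\in\mathbb Z_{\ge0}^k$ have the same sum $m$, there is exactly one matrix $E$ of nonnegative integers that is supported on a chain and has row sums $\alpha$ and column sums $\gamma$.

\textup{(b)} Taking row products $m_i$ and column products $n_j$ is a bijection from $S$ to the set of solutions of $m_1\cdots m_k=n_1\cdots n_k$ in positive integers.
\end{lemma}

\begin{proof}
Regard $E$ as a multiset of $m$ cells. Its support is a chain exactly when it can be listed as $(i_1,j_1),\dots,(i_m,j_m)$ with $i_1\le\dots\le i_m$ and $j_1\le\dots\le j_m$. The row sums say that the first sequence contains each $i$ exactly $\alpha_i$ times, and there is just one such nondecreasing sequence. The column sums determine the second sequence in the same way. This proves (a). For (b), apply (a) to the exponents of each prime.
\end{proof}

\begin{lemma}\label{dens}
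For a matrix $Y$ of positive integers, let $N(Y)=\#\{A\in S:A\le Y\}$. Then $N(Y)/P(Y)\to a(k)$ as $\min Y\to\infty$, and $a(k)>0$.
\end{lemma}

\begin{proof}
A uniformly random matrix modulo $p$ is good at $p$ with probability
\[
\rho_p=\sum_{\text{chains }C}p^{-|C|}\Big(1-\frac1p\Big)^{k^2-|C|}
=\Big(1-\frac1p\Big)^{k^2}\sum_{\text{chains }C}\Big(\frac1p+\frac1{p^2}+\cdots\Big)^{|C|}.
\]
The last sum counts each nonnegative integer matrix supported on a chain with weight $p^{-m}$, where $m$ is the sum of its entries. By Lemma~\ref{bij}(a) there are $d_k(p^m)^2$ such matrices for each $m$. Hence $\rho_p$ is the factor at $p$ in $a(k)$.

Now choose a positive integer matrix $A\le Y$ uniformly. If $A$ is not good at $p$, then $p$ divides two of its entries. This has probability at most $k^4/p^2$, for every $Y$. So the probability that $A$ fails at some prime $p>z$ is $O(1/z)$. For fixed $z$, the Chinese remainder theorem shows that the probability that $A$ is good at all $p\le z$ tends to $\prod_{p\le z}\rho_p$ as $\min Y\to\infty$. Letting $z\to\infty$ gives the limit. It is positive because $\rho_p>0$ and $\rho_p\ge1-k^4/p^2$.
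\end{proof}

\section{Riemann sums over $S$}

For a matrix $v$ of positive reals, define
\[
w(v)=P(v)^{-2\sigma}\,\one[\text{every line product of $v$ is at most }1],
\]
\[
W(v)=w(v)\,\one[\text{every inner entry of $v$ lies in }[1,e]].
\]
Unmarked integrals in this section are over $(0,\infty)^{k\times k}$.

\begin{lemma}\label{int}
We have $\int W=J$. Moreover $W\le G$ for some integrable function $G$ that is nonincreasing in each entry.
\end{lemma}

\begin{proof}
Fix the inner entries, with product $Q$, and integrate $w$ over the border. For $2\le i,j\le k$, write $e^{-r_i}$ for the product of row $i$ and $e^{-c_j}$ for the product of column $j$. Write $P(v)=e^{-t}$. The change of variables from $(-\log v_{i1},-\log v_{1j},-\log v_{11})$ to $(r_i,c_j,t)$ is affine and triangular with unit diagonal. The border entries have product $e^{-t}/Q$, so $dv_{\rm border}=Q^{-1}e^{-t}\,dr\,dc\,dt$. The conditions on the lines become
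\[
r_i\ge0,\quad \sum_{i=2}^k r_i\le t,\qquad c_j\ge0,\quad\sum_{j=2}^k c_j\le t.
\]
For fixed $t\ge0$ these describe a product of two simplices. Therefore
\begin{equation}\label{border}
\int_{(0,\infty)^{2k-1}} w\,dv_{\rm border}
=\frac1Q\int_0^\infty e^{-\delta t}\Big(\frac{t^{k-1}}{(k-1)!}\Big)^2dt=\frac JQ .
\end{equation}
Integrating over the inner entries in $[1,e]^D$ gives $\int W=J$.

Let $v^*$ be $v$ with its inner entries replaced by $1$, and put
\[
G(v)=w(v^*)\,\one[\text{every inner entry of $v$ is at most }e].
\]
Since $\sigma\ge0$, the function $w$ is nonincreasing in each entry. Hence so is $G$, and $W\le G$. By \eqref{border} with $Q=1$, we have $\int G=e^DJ$.
\end{proof}

For a matrix $Y$ of positive reals, consider the Riemann sum
\[
R(Y)=\frac1{P(Y)}\sum_{A\in S}W(A/Y).
\]

\begin{lemma}\label{riem}
The function $R$ is bounded. It tends to $0$ as $\min Y\to0$, and to $a(k)J$ as $\min Y\to\infty$.
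\end{lemma}

\begin{proof}
Put $v_Y=\lceil Yv\rceil/Y$. The set of $v$ with $\lceil Yv\rceil=A$ is a box of volume $1/P(Y)$, so
\[
R(Y)=\int\one_S(\lceil Yv\rceil)\,W(v_Y)\,dv.
\]
Since $v_Y\ge v$, we have $0\le W(v_Y)\le G(v_Y)\le G(v)$. Thus $0\le R(Y)\le\int G$, and $G$ is a dominating function for both limits.

Let $\min Y\to0$ and fix $v$. The largest entry of $v_Y$ is at least $1/\min Y$, and every entry is at least $\min v$. So eventually some line product exceeds $1$, and $W(v_Y)=0$. By dominated convergence, $R(Y)\to0$.

Let $\min Y\to\infty$. Then $v_Y\to v$. As $W$ is continuous outside finitely many hypersurfaces, dominated convergence gives $\int|W(v_Y)-W(v)|\,dv\to0$. It therefore suffices to show that
\[
\int\one_S(\lceil Yv\rceil)f(v)\,dv\longrightarrow a(k)\int f
\qquad\text{for every } f\in L^1,
\]
and to take $f=W$. If $f$ is the indicator of a box $\{0<v\le T\}$, the left side lies between $N(\lfloor YT\rfloor)/P(Y)$ and $N(\lceil YT\rceil)/P(Y)$. Both tend to $a(k)P(T)$ by Lemma~\ref{dens}. The general case follows, because these indicators span a dense subspace of $L^1$ and both sides are linear in $f$ and bounded by $\|f\|_1$.
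\end{proof}

\section{Averaging over the mesh}

Let $H$ be the affine space of real matrices with every line sum equal to $1$. The inner entries are free coordinates on $H$. Let $du$ and $\vol$ denote Lebesgue measure in these coordinates. The Birkhoff polytope is $B=\{u\in H:u\ge0\}$. No entry vanishes identically on $H$, since $H$ contains the matrix with all entries $1/k$. So almost every $u\in H$ has no zero entry.

We claim that, for $x\ge e$,
\begin{equation}\label{key}
\boxed{\ \frac{M(x)}{x^{k\delta}(\log x)^D}=\int_H R(x^u)\,du.\ }
\end{equation}
Let $S_x$ be the set of $A\in S$ with every line product at most $x$. By \eqref{M} and Lemma~\ref{bij}(b),
\[
M(x)=\sum_{A\in S_x}P(A)^{-2\sigma}.
\]
For $u\in H$, every line product of $x^u$ equals $x$, and $P(x^u)=x^k$. So the definition of $R$ reads
\begin{equation}\label{expand}
R(x^u)=x^{-k\delta}\sum_{A\in S_x}P(A)^{-2\sigma}
\prod_{i,j\ge2}\one\Big[\frac{\log A_{ij}-1}{\log x}\le u_{ij}\le\frac{\log A_{ij}}{\log x}\Big].
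\end{equation}
Each of the $D$ intervals has length $1/\log x$. Integrating over $u$ proves \eqref{key}.

Now let $x\to\infty$ in \eqref{key}. Since $1\le A_{ij}\le x$ in \eqref{expand}, the integrand vanishes unless every inner entry of $u$ lies in $[-1,1]$. By Lemma~\ref{riem} it is uniformly bounded. By the same lemma it tends to $a(k)J$ if all entries of $u$ are positive, and to $0$ if some entry is negative. Dominated convergence gives
\[
\frac{M(x)}{x^{k\delta}(\log x)^D}\longrightarrow a(k)\,J\,\vol(B).
\]
The limit is positive, since $B$ contains a neighbourhood in $H$ of the matrix with all entries $1/k$. This is the theorem with $\vol(B)$ in place of $\beta(k)$.

\section{The constant $\beta(k)$}

It remains to show that $\beta(k)=\vol(B)$. Heap and Lindqvist note this identity, in a different normalisation, by comparison with \cite{HNR}. We prove it directly, using the Laplace transform device that they apply to a related constant in \cite[\S2.2]{HL}.

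For a real matrix $u$, let $y_i$ be the sum of row $i$ for $2\le i\le k$, and let $y_{k+j}$ be the sum of column $j$ for $1\le j\le k$. The inner entries and $y=(y_2,\dots,y_{2k})$ together form linear coordinates on $\R^{k\times k}$, with Jacobian $\pm1$. Let $V(y)$ be the volume, in the inner entries, of the set of $u\ge0$ with given $y$. Then $V(1,\dots,1)=\vol(B)$. Also $V$ is continuous at $(1,\dots,1)$, by dominated convergence: for nearby $y$ the inner entries lie in $[0,2]$, and almost every point of $H$ has no zero entry.

With $s_1=0$ and $\Re s_\ell=b_\ell>0$ for $\ell\ge2$, we have the absolutely convergent Laplace transform
\[
\int_{\R^{2k-1}}V(y)\,e^{-\sum_{\ell\ge2}s_\ell y_\ell}\,dy
=\int_{u\ge0}\prod_{i,j=1}^k e^{-(s_i+s_{k+j})u_{ij}}\,du_{ij}
=\prod_{i,j=1}^k\frac1{s_i+s_{k+j}}.
\]
So \eqref{beta} is the inversion formula for $V(1,\dots,1)$. By Fourier inversion applied to $V(y)e^{-\sum b_\ell y_\ell}$, it is valid provided that the last product is integrable on the lines $\Re s_\ell=b_\ell$.

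To check this, put $\tau_\ell=\Im s_\ell$ and $g_{ij}=(1+|\tau_i+\tau_{k+j}|)^{-1}$. The product is $O_b(\prod g_{ij})$. Call the union of a row and a column a \emph{cross}. There are $k^2$ crosses, and each cell lies in $2k-1$ of them. With $q=k^2/(2k-1)>1$, the inequality of arithmetic and geometric means gives
\[
\prod_{i,j=1}^k g_{ij}\le\frac1{k^2}\sum_{\text{crosses }K}\ \prod_{(i,j)\in K}g_{ij}^{\,q}.
\]
If the $2k-1$ forms $\tau_i+\tau_{k+j}$ of a cross all vanish, its column gives $\tau_k=\dots=\tau_1=0$, and its row then gives $\tau_{k+1}=\dots=\tau_{2k}=0$. So these forms are linear coordinates on $\R^{2k-1}$. Since $q>1$, each term on the right is integrable. Hence $\beta(k)=\vol(B)$, and the theorem is proved. \qed

\begin{remark}
The hypothesis $\sigma\ge0$ was used only to construct $G$. If $\sigma<0$, the function $G$ built for $\sigma=0$ still dominates $W$, because $P(v)\le1$ wherever $W(v)\ne0$. So the same proof gives the theorem for every real $\sigma<1/2$.
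\end{remark}

\end{document}
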